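\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tr}{\mathrm{t}}
\newcommand{\case}[1]{\par\medskip\noindent\textbf{\sffamily Case~#1}}
\tikzset{
  full/.style={circle,fill=black,inner sep=2pt},
  bnode/.style={circle,draw=blue,thick,fill=white,inner sep=2pt},
  rnode/.style={rectangle,draw=red,thick,fill=white,inner sep=2.6pt},
  bedge/.style={blue,thick},
  redge/.style={red,very thick,dotted},
  aux/.style={black,dashed}}

\title{A Short Proof of the Planar Tree Packing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A planar packing of two trees on $n$ vertices is a planar graph on $n$
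  vertices whose edges split into a copy of each tree. Garc\'ia et al.\
  conjectured in 1997 that such a graph exists whenever neither tree is
  a star. Geyer, Hoffmann, Kaufmann, Kusters, and T\'oth proved this in
  2016 by an extensive case analysis. We give a short and self-contained
  proof. A piece of each tree is set aside, the remaining parts are
  packed greedily starting from their roots, and the two pieces absorb
  whatever is left over. The proof yields a quadratic time algorithm.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{packing} of some graphs on $n$ vertices each is a simple graph
on $n$ vertices that contains edge-disjoint copies of all of them. Sauer
and Spencer~\cite{ss} showed that two graphs with at most $n-2$ edges
each always have a packing. Trees have one edge more, and here an
obstruction appears. A \emph{star}, that is, a tree in which one vertex
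is adjacent to all others, leaves no room at its center for a second
spanning tree. Hedetniemi, Hedetniemi, and Slater~\cite{hhs} proved that
for two trees there is no other obstruction.

Garc\'ia et al.~\cite{ghhnt} conjectured that two nonstar trees even
have a \emph{planar} packing, and they verified this for two copies of
the same tree and for a tree and a path. Further partial results cover a
tree and a caterpillar~\cite{oo}, a tree and a spider~\cite{fgk}, two
trees of diameter four~\cite{f}, and two binary trees~\cite{binary}. The
full conjecture was proved by Geyer, Hoffmann, Kaufmann, Kusters, and
T\'oth~\cite{ghkkt}.

\begin{theorem}[\cite{ghkkt}]\label{thm:packing}
  If two trees have the same number of vertices and neither is a star,
  then they have a planar packing.
\end{theorem}

Their proof, which to our knowledge is the only one so far, draws one
tree along a line and embeds the other recursively on intervals of this
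line. Stars can turn up in either tree at every level of the recursion.
This leads to seven main cases, with subcases nested up to four levels
deep. We give a different proof, in which both trees grow at the same
time and stars have to be dealt with only once, at the very end. It uses
none of the results above. In particular, it does without the statement
about ordered forests that serves as the induction hypothesis
in~\cite{ghkkt}.

\paragraph{Related work.} Several of our ingredients have precedents.
As in~\cite{ghkkt}, we work with a blue and a red tree along a line and
use one-page book embeddings~\cite{bk}. Two ideas for handling a vertex
with many leaves also appear there. Its leaves can host a part of the
other tree (the blue-star embedding), and the vertex itself can be put
on a leaf of the other tree whose parent is out of its reach (the
leaf-isolation shuffle, to which our Lemma~\ref{lem:layout} is a
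counterpart). Lemma~\ref{lem:leafy} is similar in spirit to an
observation on subset sums in~\cite{ghkkt}. Our basic step, which adds a
vertex with one edge in each tree, is the simplest Henneberg step from
rigidity theory~\cite{tw}. Growing a plane graph along its outer face is
familiar from canonical orderings~\cite{fpp}. For packings of three
trees, where crossings become unavoidable, see De~Luca et
al.~\cite{deluca}.

\section{Notation and Overview}\label{sec:notation}

We write $|T|$ for the number of vertices of a forest $T$. A
\emph{branch at} a vertex $v$ of a tree $T$ is a component of $T-v$. A
branch is \emph{trivial} if it has only one vertex, which is then a leaf
adjacent to $v$. In a rooted tree, $\tr(v)$ is the tree formed by $v$
and its descendants. The \emph{subtrees of $v$} are the trees $\tr(c)$,
where $c$ is a child of $v$. We call the horizontal coordinate axis the
\emph{spine}.

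The two given trees have $n$ vertices each. One will be the \emph{blue
tree} $B$ and the other the \emph{red tree} $R$. Our task is to
\emph{pair} the blue vertices bijectively with the red vertices so that
identifying the vertices in each pair gives a planar graph without
parallel edges.

\paragraph{Overview.} In Section~\ref{sec:bunch} we choose the roots and
set aside a few branches at the blue root and a few leaves at the red
root. In Section~\ref{sec:partial} we describe an intermediate goal: a
drawing of everything else in which only few vertices lack a partner. We
reach this goal in Section~\ref{sec:grow}. The algorithm keeps pairing a
blue child of one vertex of the drawing with a red child of the next
vertex on the spine. It gets stuck only when all missing children belong
to a single vertex, and then it draws one red child without a partner in
order to go on. In Sections~\ref{sec:close} and~\ref{sec:cases} the
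parts that were set aside provide the missing partners.

\section{A blue bunch and a red reserve}\label{sec:bunch}

Let $L\ge1$ be the largest number of leaves adjacent to one vertex,
taken over both trees, and let $q$ be a vertex with this many leaves.
The tree that contains $q$ is the red tree $R$. As $R$ is not a star,
there is a nontrivial branch at $q$, and so $n\ge L+3$.

A \emph{bunch} is a union of branches at one vertex of $B$ that includes
a nontrivial branch and has at most $L+1$ vertices in total.

\begin{lemma}\label{lem:half}
  There is a bunch with at least $L/2+1$ vertices.
\end{lemma}
\begin{proof}
  Root $B$ arbitrarily and let $v$ be a deepest vertex with
  $|\tr(v)|\ge L+2$. The subtrees of $v$ have at most $L+1$ vertices
  each and at least $L+1$ vertices together. At most $L$ of them are
  trivial, so the largest is nontrivial. Collect them in order of
  decreasing size as long as their total size $s$ is at most $L+1$. If
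  all are collected, then $s=L+1$. Otherwise the next subtree has at
  most $s$ vertices and does not fit, so $2s\ge L+2$.
\end{proof}

Let $X$ be a largest bunch, let $o$ be the vertex at which its branches
hang, and put $M=|X|$. Thus $2\le M\le L+1$. Fix $M-1$ leaves adjacent
to $q$ and call them the \emph{reserve}. From now on $B$ is rooted at
$o$ and $R$ is rooted at $q$. We need a second lower bound for $M$.

\begin{lemma}\label{lem:leafy}
  Let $x\ne o$ be a blue vertex. Suppose that some $d$ subtrees of $x$,
  among them all nontrivial ones, have fewer than $2d$ vertices in
  total. Then $M\ge\min\{|\tr(x)|,L+1\}$.
\end{lemma}
\begin{proof}
  If $|\tr(x)|\le L+1$, then $\tr(x)$ is a bunch at the parent of $x$.
  Otherwise the subtrees of $x$ have at least $L+1$ vertices, and so one
  of them is nontrivial. Let $\ell\le L$ be the number of trivial trees
  among the given $d$. The size $s$ of any nontrivial subtree satisfies
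  $\ell+s+2(d-\ell-1)<2d$, that is, $s\le\ell+1$. Collect nontrivial
  subtrees of $x$ as long as their total size is at most $L+1$. We get
  at least one, and either we get all of them or we fall short of $L+1$
  by at most $\ell$. In both cases, adding trivial subtrees gives a
  bunch with exactly $L+1$ vertices.
\end{proof}

\section{A partial packing with few holes}\label{sec:partial}

A \emph{partial packing} is a simple plane graph $G$ that is the
edge-disjoint union of a connected subgraph of $B$ containing $o$ and a
connected subgraph of $R$ containing $q$. The vertices of these two
subgraphs are \emph{placed}, and the vertices of $G$ are called
\emph{nodes}. A node is \emph{full} if it carries a vertex of each
color. Otherwise it is \emph{single}, and we do not distinguish it from
the vertex it carries. We require that $o$ and $q$ are single, that all
single nodes lie on the spine, and that $o$ is the leftmost and $q$ the
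rightmost node on the spine. Full nodes lie on or below the spine, and
edges run below it. A \emph{hole} is a single red node other than $q$.

A partial packing is \emph{closable} if
\begin{itemize}[nosep]
\item its single nodes are pairwise nonadjacent,
\item the holes lie to the left of all single blue nodes other than $o$,
  and
\item the unplaced blue vertices form a union of branches at $o$, and
  the unplaced red vertices are leaves adjacent to $q$.
\end{itemize}

\paragraph{Folds.} It is convenient to remove finished parts from the
trees. Let $w$ be a full node that carries the vertices $x$ and $y$, and
let $z$ be a child of $x$ or of $y$. Let $S$ consist of $\tr(z)-z$ and
some subtrees of $x$ and $y$ other than $\tr(z)$. Suppose that the
vertices of $S$ are paired among themselves in such a way that, together
with $w$ and $z$, they span a simple planar graph $H$. A \emph{fold at
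$w$} deletes $S$ from the trees. Afterwards the trees still have equal
size, and $z$ is a leaf.

A fold can be undone in every planar packing of the smaller trees that
pairs $x$ with $y$. Indeed, this packing and $H$ share only the edge
$wz$ and its ends, so their union is simple and planar. We keep the
names $B$ and $R$ after a fold. The numbers $L$ and $M$ always refer to
the original trees.

\begin{theorem}\label{thm:grow}
  There is a closable partial packing $G$ of $B$ and $R$, after some
  folds at full nodes of $G$, in which exactly $X$ and the reserve are
  unplaced and the number $k$ of holes satisfies $1\le k\le M$.
  Moreover, if $k\ge2$, then $G$ has a full node $w$ with the following
  properties.
  \begin{enumerate}[label={\normalfont(P\arabic*)},nosep,leftmargin=3em]
  \item\label{p:blue} The single blue nodes other than $o$ are $k-1$
    leaves adjacent to $w$.
  \item\label{p:red} If $w$ is adjacent to $q$, then the holes are
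    leaves adjacent to $w$.
  \item\label{p:face} If $w$ is adjacent to both $o$ and $q$, then these
    two edges are consecutive around $w$.
  \item\label{p:tight} If $w$ is adjacent to $q$ and $k=M$, then no fold
    was made at $w$, and the blue vertex of $w$ has no children besides
    the leaves in~\ref{p:blue}.
  \end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:complete}
  Given $G$ as in Theorem~\ref{thm:grow}, there is a planar packing of
  the folded trees that keeps the pair on every full node of $G$, except
  possibly on $w$ in the situation of~\ref{p:tight}.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:packing} from
  Theorem~\ref{thm:grow} and Lemma~\ref{lem:complete}]
  By~\ref{p:tight}, the packing from Lemma~\ref{lem:complete} keeps the
  pair on every node at which a fold was made. Undo the folds in reverse
  order.
\end{proof}

\paragraph{Runtime analysis.} A largest bunch at a vertex $v$ can be
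found in $O(L\deg(v))$ time by the usual dynamic program for subset
sums. The rest of the construction consists of $O(n)$ operations, each
of which takes $O(n)$ time. So we obtain the packing in $O(n^2)$ time,
the same bound as in~\cite{ghkkt}.

\section{Growing the two trees}\label{sec:grow}

In this section we prove Theorem~\ref{thm:grow}. We ignore $X$ and the
reserve throughout. Let $\beta$ and $\rho$ denote the current numbers of
unplaced blue and red vertices, respectively. A \emph{stub} of a node is
an unplaced child of a vertex on this node, and a node is \emph{active}
if it has a stub. Every unplaced vertex is a stub or a descendant of a
stub.

\subsection{Invariants and operations}

We maintain two invariants.
\begin{enumerate}[label={(I\arabic*)},nosep,leftmargin=3em]
\item The nodes on the spine are exactly those that are single or
  active.
\item No single node lies between two active nodes.
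\end{enumerate}
The following operations draw new edges along the spine, between
consecutive nodes, so they create no crossings. Afterwards we deform the
drawing slightly to push the new edges and all inactive full nodes below
the spine (Figure~\ref{fig:ops}). None of the operations creates
parallel edges.
\begin{description}
\item[Merge.] Take two consecutive nodes on the spine, a blue stub of
  one, and a red stub of the other. Place both stubs on a new node
  between the two, and join it to both.
\item[Open.] Place a red stub of a node $w$ on a new hole next to $w$,
  and join it to $w$.
\item[Fill.] Take a hole $h$ and a node $v$ that are consecutive on the
  spine but not adjacent. Place a blue stub of $v$ on $h$, and join $h$
  to $v$.
\end{description}
Merges and fills follow the \emph{leaves-first rule}: among the stubs of
a given color at a given node, they use a leaf if there is one. A
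\emph{sweep} performs merges until no merge is possible. This maintains
(I1), (I2), and the difference $\beta-\rho$.

\begin{figure}[htbp]
  \centering
  \begin{tikzpicture}[scale=.9]
    \fill[black!10] (0,0) -- (0,-1.1) -- (3,-1.1) -- (3,0) --
      (2.8,-.7) -- (.2,-.7) -- cycle;
    \draw[gray] (-.5,0) -- (3.5,0);
    \node[full] (u) at (0,0) {};
    \node[full,label=above:{new}] (m) at (1.5,0) {};
    \node[full] (v) at (3,0) {};
    \draw[bedge] (u) to[bend right=35] (m);
    \draw[redge] (m) to[bend right=35] (v);
    \begin{scope}[xshift=6cm]
      \fill[black!10] (0,0) -- (0,-1.1) -- (7,-1.1) -- (7,0) --
        (6.6,-.7) -- (3.2,-.7) -- (3,0) -- (2.25,-.7) -- (1.5,0) --
        (.75,-.7) -- cycle;
      \draw[gray] (-.5,0) -- (7.5,0);
      \node[bnode,label=above:{$o$}] at (0,0) {};
      \node[rnode,label=above:{$h$}] at (1.5,0) {};
      \node[full,label=above:{$w$}] (w) at (3,0) {};
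      \node[rnode,label=above:{$z$}] (z) at (5.5,0) {};
      \node[rnode,label=above:{$q$}] at (7,0) {};
      \draw[redge] (w) to[bend right=30] (z);
    \end{scope}
  \end{tikzpicture}
  \caption{A merge (left) and the beginning of a round (right). Blue
    edges are solid, red edges are dotted, and the earlier part of the
    drawing is shaded.}\label{fig:ops}
\end{figure}

\begin{lemma}\label{lem:sweep}
  If $|\beta-\rho|\le1$, then after a sweep at most one node is active.
\end{lemma}
\begin{proof}
  By (I1) and (I2) the active nodes are consecutive on the spine. Two
  consecutive active nodes admit a merge unless all their stubs have the
  same color. So if two or more active nodes remain, then one of
  $\beta,\rho$ is zero and the other is at least two.
\end{proof}

\subsection{The algorithm}

We say that a partial packing is \emph{at rest} if
\begin{enumerate}[label={(R\arabic*)},nosep,leftmargin=3em]
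\item at most one node is active, and this node is full;
\item the single nodes are $o$, $q$, and $\eta\in\{0,1\}$ holes, and
  they are pairwise nonadjacent;
\item $\rho+\eta=\beta+1$; and
\item if $\eta=1$, then no active node is adjacent to $q$.
\end{enumerate}

\paragraph{The start.} Begin with the two nodes $o$ and $q$. As $X$ has
one vertex more than the reserve, we have $\rho=\beta+1$. Perform a
sweep. By Lemma~\ref{lem:sweep} exactly one active node remains, and it
has a red stub. If this node were $q$, then $\beta=0$ and $\rho=1$, so
the last stub of $q$ would be a leaf. This contradicts the leaves-first
rule, because $q$ has a child that is not a leaf. Hence the active node
is full, and we are at rest with $\eta=0$.

\paragraph{A round.} As long as the active node $w$ has a red stub $z$
that is not a leaf, we perform the following \emph{round}. Let $\eta$ be
the number of holes before the round, and let $h$ be the hole if
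$\eta=1$. Open $z$, choosing the side of $w$ opposite to $h$ if
$\eta=1$. Now
\begin{equation}\label{eq:round}
  \beta=\rho+\eta.
\end{equation}
Perform a sweep, using a stub of $w$ in every merge where this is
possible. By Lemma~\ref{lem:sweep} at most one active node remains. We
distinguish two cases.

\case{1} $w$ is still active. Then no node created in this round has a
stub. So these nodes carry $\tr(z)$ and some other entire subtrees of
the two vertices on $w$, and all of them except for $z$ are full. Erase
these nodes and make a fold at $w$, where $H$ is the plane graph that
they spanned together with $w$. Now $z$ is a leaf and again a stub of
$w$. We are at rest, with the same active node and the same $\eta$.

\case{2} $w$ is no longer active. If $\eta=1$, then by~\eqref{eq:round}
there is an active node $v$ with a blue stub. It was created by a merge
in this round. So it is not adjacent to $h$, and it is the only node on
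the spine between $h$ and $z$. In this situation, fill $h$ from $v$ and
perform another sweep.

For either value of $\eta$, we now have $\beta=\rho$, the only hole is
$z$, and at most one node is active. Such a node has stubs of both
colors. Hence it is full and different from $h$, which has no red stub.
It was therefore created in this round, when $q$ had no stubs, and so it
is not adjacent to $q$. The neighbors of $z$ are $w$ and nodes created
by merges, all of which are full. So we are at rest, with one hole.

\paragraph{The end.} Every round begins with a merge between $w$ and $z$
and thus decreases $\beta$. So eventually we are at rest and all red
stubs are leaves. If no node is active, then there is one hole by (R3),
and Theorem~\ref{thm:grow} holds with $k=1$.

Otherwise let $w$ be the active node. We may assume that the hole, if
there is one, lies to the left of $w$. Indeed, the rounds start from a
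single node between $o$ and $q$ and involve neither $o$ nor $q$, so we
can replace all of them by their mirror images.

For each blue stub $z$ that is not a leaf, pair the vertices of
$\tr(z)-z$ with red stubs of $w$ and make a fold at $w$. There are
enough red stubs because $\rho\ge\beta$. The graph $H$ consists of the
tree $\tr(z)$ and one edge from $w$ to each of its vertices, so it is
simple and planar. Now all stubs are leaves. Push $w$ below the spine
and place each stub on a single node just above $w$, the red ones to the
left of the blue ones.

The result is a closable partial packing $G$. By (R3) it has $k\ge1$
holes and satisfies~\ref{p:blue}, and~\ref{p:red} follows from (R4). If
$w$ is adjacent to $o$ and $q$, then it was created by a merge between
these two nodes. All later edges at $w$ were drawn above the path $owq$,
which gives~\ref{p:face}.

\subsection{Counting the holes}

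The following lemma completes the proof of Theorem~\ref{thm:grow}.

\begin{lemma}\label{lem:count}
  If $k\ge2$, then $k\le M$ and~\ref{p:tight} holds.
\end{lemma}
\begin{proof}
  Let $x$ be the blue and $y$ the red vertex on $w$. Consider the first
  moment at which we are at rest with $w$ active. All earlier folds
  precede the creation of $w$ and have left $\tr(x)$ and $\tr(y)$
  intact. At this moment, let $w$ have $d$ blue stubs, let $f=\beta$ be
  the total size of their subtrees, and let $m$ be the number of
  unplaced red vertices that are not stubs. All later rounds end in
  Case~1, so $\eta$ does not change any more. By (R4), property
  \ref{p:tight} concerns only the case $\eta=0$.

  Suppose first that some later merge does not use a stub of $w$. Then
  $w$ has run out of stubs of one color, since otherwise it could be
  merged with the next active node. So at the end of this sweep, when
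  only $w$ is active, exactly one of $\beta,\rho$ is zero.
  By~\eqref{eq:round} we have $\rho=0$ and $\beta=\eta=1$. Thus this
  round is the last one, $k=2\le M$, and we are done.

  Otherwise every later merge uses a stub of $w$. Then each of the $m$
  red vertices is paired with a blue stub of $w$, and the other blue
  stubs of $w$ become the leaves in~\ref{p:blue}. Hence $k-1=d-m$. At
  the moment under consideration, at most $L$ red stubs are leaves and
  every other red stub has a child, so $\rho\le L+2m$. By (R3) this
  means $2m\ge f-L+(1-\eta)$, and therefore
  \begin{equation}\label{eq:count}
    2(k-1)\le(2d-f)+L-(1-\eta).
  \end{equation}

  \case{1} $2d\le f$. By~\eqref{eq:count} and Lemma~\ref{lem:half} we
  have $k\le L/2+1\le M$, and the first inequality is strict if
  $\eta=0$.

  \case{2} $2d>f$. The number of leaves among the $d$ blue stubs is at
  least $2d-f$ and at most $L$. So~\eqref{eq:count} gives $k\le L+1$,
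  with strict inequality if $\eta=0$. Also $k\le d+1\le|\tr(x)|$. As one
  of the blue stubs is a leaf, the leaves-first rule implies that all
  children of $x$ that are not leaves are among the $d$ stubs. Thus
  Lemma~\ref{lem:leafy} yields
  \[
    k\le\min\{|\tr(x)|,L+1\}\le M.
  \]
  If $k=M$ and $\eta=0$, then $|\tr(x)|=k=d+1-m$. It follows that $m=0$
  and that $\tr(x)$ consists of $x$ and $d=k-1$ leaves. So all stubs of
  $w$ were leaves already and no fold was made at $w$, which
  proves~\ref{p:tight}.
\end{proof}

\section{Completing the packing: fundamentals}\label{sec:close}

\subsection{Layouts}

A \emph{layout} of a rooted tree is a plane drawing with all vertices on
a horizontal line and all edges above it, such that no edge passes over
the root. We obtain a layout by putting layouts of the subtrees of the
root side by side and adding the root either before or after all of
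them. This choice can be made independently at every vertex.

\begin{lemma}\label{lem:layout}
  For $1\le k<|T|$, every rooted tree $T$ has a layout in which the
  vertex at position $k+1$ is a leaf whose parent is among the first $k$
  vertices.
\end{lemma}
\begin{proof}
  Start from a preorder, in which every vertex comes before its
  subtrees. Let $u_1$ be the vertex at position $k+1$ and let $u_0$ be
  its parent. Follow first children from $u_1$ along a path
  $u_1,\ldots,u_s$ to a leaf $u_s$, which is at position $k+s$. Move
  each of the $s-1$ vertices $u_0,\ldots,u_{s-2}$ behind its subtrees.
  Then $u_s$ is at position $k+1$, and its parent $u_{s-1}$ still
  precedes it.
\end{proof}

\subsection{Closing a partial packing}

Let $G$ be any closable partial packing. Let $k$ be its number of holes,
and let $Z$ be the tree, rooted at $o$, that consists of $o$ and the
unplaced blue vertices. Suppose that $k<|Z|$. Given a layout
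$v_1,\ldots,v_{|Z|}$ of $Z$, pair $v_1,\ldots,v_k$ with the holes from
left to right. Choose a blue vertex $a$ that still has no partner and
pair it with $q$. Pair all other blue vertices that have no partner with
the unplaced red leaves; their numbers agree because $|B|=|R|$. We call
this \emph{closing $G$ at $a$} (Figure~\ref{fig:close}).

\begin{figure}[htbp]
  \centering
  \begin{tikzpicture}[scale=.95]
    \fill[black!10] (0,0) rectangle (5.5,-1.1);
    \node at (3.25,-.8) {$G$};
    \draw[gray] (-.5,0) -- (8.5,0);
    \node[bnode,label=below left:{$o$}] (o) at (0,0) {};
    \node[rnode] (h1) at (1.5,0) {};
    \node[rnode] (h2) at (2.5,0) {};
    \node at (2,-.35) {\small holes};
    \node[bnode] (b) at (4,0) {};
    \node[rnode,label=below right:{$q$}] (q) at (5.5,0) {};
    \node[bnode,label=below left:{$v_1$}] (v1) at (1.5,1.3) {};
    \node[bnode,label=below right:{$v_k$}] (v2) at (2.5,1.3) {};
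    \node[bnode,label=below left:{$a$}] (v3) at (5.8,1.3) {};
    \node[bnode] (v4) at (7,1.3) {};
    \node[bnode,label=right:{$o$}] (v5) at (8,1.3) {};
    \draw[bedge] (v1) to[bend left=20] (v2);
    \draw[bedge] (v2) to[bend left=25] (v3);
    \draw[bedge] (v4) to[bend left=20] (v5);
    \draw[bedge] (v1) to[bend left=42] (v5);
    \draw[aux] (v1) -- (h1) (v2) -- (h2) (v3) -- (q) (v4) -- (q)
      (v5) -- (q);
    \draw[aux] (b) to[bend left=40] (q);
    \draw[aux,rounded corners=10pt] (v5) -- (8,3) -- (0,3) -- (o);
  \end{tikzpicture}
  \caption{Closing a partial packing. Auxiliary edges are
    dashed.}\label{fig:close}
\end{figure}

\begin{proposition}\label{prop:close}
  Closing $G$ at $a$ gives a planar packing of $B$ and $R$, provided
  that
  \begin{enumerate}[label={\normalfont(C\arabic*)},nosep,leftmargin=3em]
  \item\label{c:a} no neighbor of $a$ in $B$ is paired with a child of
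    $q$, and
  \item\label{c:o} if $o$ is paired with a hole, then the two have no
    common neighbor in $G$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Draw the layout above the spine, with $v_1,\ldots,v_k$ vertically
  above the holes and the other vertices to the right of $q$. The
  following auxiliary edges can be added without crossings: vertical
  segments from $v_1,\ldots,v_k$ to the holes; segments from the other
  vertices of the layout to $q$; flat arcs from the single blue nodes
  other than $o$ to $q$; and a curve that leaves the root of the layout
  upwards and goes around the left end of the layout to the node $o$.
  Contract this curve, the vertical segments, and the edge $aq$. Regard
  the remaining auxiliary edges as the red edges from $q$ to its
  unplaced leaves. The result is the union of $B$ and $R$ under our
  pairing, which is therefore planar.

  Suppose that a red edge is parallel to a blue edge. Its ends are not
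  both full nodes of $G$, as $G$ is simple. So the red edge is incident
  to $q$ or to a hole. The former is excluded by~\ref{c:a}. In the
  latter case its other end is a full node of $G$. The only vertex of
  $Z$ that can have a blue edge to a full node is $o$, and this is
  excluded by~\ref{c:o}.
\end{proof}

As no hole is adjacent to $q$, condition~\ref{c:a} holds whenever $a$ is
a leaf whose parent is among $v_1,\ldots,v_k$. Condition~\ref{c:o} holds
whenever $o$ is the last vertex of the layout.

\section{Completing the packing: four cases}\label{sec:cases}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
  Here $Z$ consists of $o$ and $X$, so $k\le M<|Z|$. Let $C$ be a
  nontrivial branch in $X$. In each case we apply
  Proposition~\ref{prop:close}.

  \case{1} $k<|C|$. Lay out $C$ by Lemma~\ref{lem:layout}, followed by
  the other branches in $X$ and then by $o$. Close $G$ at $v_{k+1}$.
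  Both conditions hold by the remark above.

  \medskip
  From now on $k\ge|C|\ge2$. So we have the node $w$ from
  Theorem~\ref{thm:grow}. Let $x$ be its blue vertex.

  \case{2} $w$ is not adjacent to $q$. Take a layout of $Z$ that ends
  with $o$, and close $G$ at one of the leaves from~\ref{p:blue}. Its
  only neighbor is $x$, whose partner is not a child of $q$.
  So~\ref{c:a} holds.

  \case{3} $w$ is adjacent to $q$ but not to $o$. Lay out all of $Z$ by
  Lemma~\ref{lem:layout} and close $G$ at $v_{k+1}$. By~\ref{p:red} the
  only neighbor of each hole is $w$. So~\ref{c:o} holds.

  \case{4} $w$ is adjacent to both $o$ and $q$. By~\ref{p:face} there is
  an empty strip along one side of the path $owq$, and by~\ref{p:red}
  the holes are leaves adjacent to $w$. We use the strip to reduce to an
  earlier case.

  \case{4.1} $k<M$. Put $j=k-|C|+1$, so that $1\le j\le|X\setminus C|$,
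  and erase $j$ holes. Draw a layout of $Z\setminus C$ inside the strip,
  starting with its root at the node $o$. Its vertices run alongside the
  path $owq$, and its edges lie on the side that faces away from the
  path. Pair the first $j$ vertices of $X\setminus C$ with the erased
  leaves and join them to $w$. Pair the other $M-k-1$ vertices with
  leaves from the reserve and join them to $q$. This gives a closable
  partial packing with $|C|-1$ holes in which $C$ is the only unplaced
  blue branch. Close it as in Case~1.

  \case{4.2} $k=M$. By~\ref{p:tight}, the children of $x$ are exactly
  the $M-1$ leaves from~\ref{p:blue}. Erase these leaves and $M-2$ of
  the holes. Subdivide the edge $ow$ by a new node $u$, move $x$ to $u$,
  and put one child of $x$ on $w$ in its place. Pair $x$ with a leaf
  from the reserve and draw the edge $uq$ inside the strip. Pair the
  other $M-2$ children of $x$ with the erased red leaves, and draw them
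  as paths of length two from $u$ to $w$ next to the edge $uw$. This
  gives a closable partial packing with two holes. Their only neighbor
  is $w$, which is no longer adjacent to $o$. Close it as in Case~3.
\end{proof}

\noindent
With Theorem~\ref{thm:grow} and Lemma~\ref{lem:complete} established,
the proof of Theorem~\ref{thm:packing} is complete.

\end{document}
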